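# The bit-flip rate of a dissipative cat qubit: an exact duality and an Eyring–Kramers law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent and the prefactor of the spectral gap of a two-photon dissipative cat qubit in the limit of large amplitude. The noise consists of photon loss, photon gain, dephasing and detuning, each of arbitrary fixed strength. The proof rests on an exact duality that turns the master equation into a real diffusion equation on the unit disc. We also prove exponential suppression of bit flips for all $k$-photon cat codes under a general class of polynomial noise.

## 1. Introduction

Write $N=a^\dagger a$ and $\mathcal D[F]\rho=F\rho F^\dagger-\frac12\{F^\dagger F,\rho\}$. Azouit, Sarlette and Rouchon [1] proved that $\dot\rho=\mathcal D[a^k-\alpha^k]\rho$ is well posed and drives states to the span of the coherent states $|\alpha e^{2\pi ij/k}\rangle$. This dynamics is useful because transitions between these states caused by noise, called bit flips, are predicted to be exponentially rare [2]. For $k=2$, in units of the two-photon rate, the standard noisy model is

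$$
\mathcal L=\mathcal D[a^2-\alpha^2]+\kappa_-\mathcal D[a]+\kappa_+\mathcal D[a^\dagger]+\kappa_\phi\mathcal D[N]-i\Delta[N,\cdot\,],\qquad \alpha>0. \tag{1}
$$

### Previous results

The strongest rigorous result we know is due to Liang and Robin [3]. For $\kappa_+=\kappa_\phi=\Delta=0$ and sufficiently small $\kappa_-$, they isolate the slow eigenvalue and prove an exponentially small upper bound on its size, uniformly in $\kappa_-$. Generation theorems and perturbation bounds are in [4].

Formulas for the rate have come from non-rigorous methods. Low-order perturbation theory gives rates of order $e^{-2\alpha^2}$ [2, 5]. Potential-barrier and instanton calculations [6–10] treat models with a hidden detailed balance, which include (1) when $\kappa_+=\kappa_\phi=0$. Carde et al. [10] show that dephasing destroys this structure. They observe numerically that the scaling $e^{-2\alpha^2}$ then fails, and give no formula to replace it.

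### Results

Fix $\kappa_\pm,\kappa_\phi\ge0$ and $\Delta\in\mathbb R$, and put

$$
\kappa=\kappa_-+\kappa_+,\qquad \nu=\frac1{1+\kappa_\phi},\qquad Z=\operatorname{sign}(a+a^\dagger).
$$

**Theorem 1.** *Suppose $\kappa>0$. For large $\alpha$, $\mathcal L$ has simple eigenvalues $0$ and $-\lambda<0$, whose spectral projections $\Pi_0,\Pi_1$ satisfy*

$$
\|e^{t\mathcal L}-\Pi_0-e^{-\lambda t}\Pi_1\|_{1\to1}\le Ce^{-t}\qquad(t\ge0), \tag{2}
$$

*with $C$ independent of $\alpha$. As $\alpha\to\infty$, the following hold.*

*(I) If $\kappa_\phi>0$, then*

$$
\lambda\sim\frac{4\alpha^2}{\pi}\,\cosh(\pi\nu\Delta)\,\Big(\cos\frac{\pi\nu}2\Big)^{1-\kappa}e^{-2\nu\alpha^2}. \tag{3}
$$

*(II) If $\kappa_\phi=0$, then*

$$
\lambda\sim\frac{(2\alpha^2)^\kappa e^{-2\alpha^2}}{\pi\,\Gamma(\kappa+1)}\int_{-\pi/2}^{\pi/2}\cos^\kappa\theta\;(\kappa^2+\partial_\theta^2)\,e^{2\Delta\theta-2\kappa_+\theta\cot\theta}\,d\theta. \tag{4}
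$$

*In both cases, $\sup_{t\ge0}\big|\operatorname{Tr}[Z\,e^{t\mathcal L}(|\alpha\rangle\langle\alpha|)]-e^{-\lambda t}\big|\to0$.*

Thus $\lambda$ is the spectral gap and $\lambda/2$ is the bit-flip rate. The integral in (4) is positive because $-\theta\cot\theta$ is convex. So the exponent $2\alpha^2$ survives loss, gain and detuning of any fixed strength, while dephasing lowers it to exactly $2\alpha^2/(1+\kappa_\phi)$.

To our knowledge, Theorem 1 gives the first rigorous asymptotics of $\lambda$ for any of these models. The formulas themselves appear to be new when $\kappa_\phi>0$ or $\kappa_+>0$. For $\kappa_+=0$, Cauchy's beta integral reduces (4) to

$$
\lambda\sim 4\,|\Gamma(\tfrac12\kappa_-+i\Delta)|^{-2}\,\alpha^{2\kappa_-}e^{-2\alpha^2}.
$$

For weak noise the constant is approximately $\kappa_-^2+4\Delta^2$, in agreement with [5].

The main tool is an exact duality. For $\xi=p+iq$ in the closed unit disc, let

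$$
w=1-|\xi|^2,\qquad \theta=\arg\xi,\qquad X_\xi=\bar\xi a+\xi a^\dagger,\qquad Z_\xi=\operatorname{erf}(X_\xi/\sqrt{2w}),
$$

with $Z_\xi=\operatorname{sign}X_\xi$ when $w=0$. The expectation of $Z_\xi$ is the mean sign of a homodyne measurement with phase $\theta$ and efficiency $|\xi|^2$. Note that $Z_1=Z$.

**Theorem 2.** *Let $\rho$ be a state with all moments of $N$ finite. For every $\alpha$, the function $u(t,\xi)=\operatorname{Tr}(Z_\xi e^{t\mathcal L}\rho)$ is smooth on the closed disc and solves $\partial_tu=\mathcal Gu$, where*

$$
\mathcal G=\partial_\xi\partial_{\bar\xi}-\tfrac12\xi^2\partial_\xi^2-\tfrac12\bar\xi^2\partial_{\bar\xi}^2+\tfrac{\kappa_\phi}2\partial_\theta^2+\Delta\partial_\theta+(\kappa_+w-\tfrac\kappa2)E+\alpha^2\,\Phi\cdot\nabla, \tag{5}
$$

*$E=p\partial_p+q\partial_q$, and $\Phi=\big(p(1-p^2+q^2),\,-q(1+p^2-q^2)\big)$.*

The third result covers every $k$ and more general noise, without a sharp exponent.

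**Theorem 3.** *Let $k\ge2$ and consider $\mathcal D[a^k-\alpha^k]-i[H,\cdot\,]+\sum_i\mathcal D[F_i]$. Here $H$ and the finitely many $F_i$ are polynomials in $a,a^\dagger$ with bounded, possibly time-dependent coefficients. Assume that $H$ is symmetric of degree at most $2k-1$, and that each $F_i$ either has degree at most $k-1$ or is symmetric of degree $k$.*

*For each $\eta>0$ there is $c>0$ such that, for large $\alpha$, any solution starting at $|\alpha\rangle\langle\alpha|$ satisfies*

$$
\operatorname{Prob}_{\rho_t}\big[(a-\alpha)^\dagger(a-\alpha)\ge\eta\alpha^2\big]\le e^{-c\alpha^2}\qquad(0\le t\le e^{c\alpha^2}).
$$

A solution means a family of states whose Fock matrix elements solve the master equation.

The asymptotics in Theorem 1 hold for fixed noise parameters. We do not treat the crossover between (3) and (4) as $\kappa_\phi\to0$.

**Method.** We pair $u$ with an approximate solution of the adjoint equation, as in the classical exit problem [11], and compare $u$ with an error function, as in [12]. Classical theorems do not apply directly. The operator $\mathcal G$ is degenerate and in general non-reversible. In the physical regime $\kappa<1$ its drift points out of the disc, so the usual maximum principle fails. We show that a maximum principle nevertheless holds for $|\nabla u|$.

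Constants $c,C>0$ are independent of $\alpha$ and $t$.

## 2. The duality

### Preliminaries

Let $\mathfrak S$ be the Fréchet space of operators with rapidly decreasing Fock matrices. Equivalently, the characteristic function $\hat B(\zeta)=\operatorname{Tr}(Be^{iX_\zeta})$, $\zeta\in\mathbb C$, is a Schwartz function. A family of states is bounded in $\mathfrak S$ when each moment of $N$ is bounded.

For a scalar $z$,

$$
\mathcal D[F+z]=\mathcal D[F]+\tfrac12[\bar zF-zF^\dagger,\cdot\,]. \tag{6}
$$

In particular, $\mathcal L$ is $\frac12\alpha^2[a^{\dagger2}-a^2,\cdot\,]$ plus terms independent of $\alpha$. Since $\mathcal D[a^2]^*f(N)=N(N-1)(f(N-2)-f(N))$, we have, for $\alpha\ge1$ and $j\ge1$,

$$
\mathcal L^*(N+1)^j\le-(N+1)^{j+1}+C_j\alpha^2(N+1)^j. \tag{7}
$$

For $\alpha\le1$, replace $\alpha^2$ by $1$. The generation theorem of [4] states that a polynomial Lindbladian with $\mathcal L^*(N+1)^j\le c_j(N+1)^j$ for all $j$ generates a positive, trace-preserving contraction semigroup. This semigroup is strongly continuous in every trace norm weighted by powers of $N+1$. Hence $e^{t\mathcal L}$ acts smoothly on $\mathfrak S$.

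By Jensen's inequality, $y=\operatorname{Tr}\rho_t(N+1)^j$ satisfies $y'\le-y^{1+1/j}+C_j\alpha^2y$. Therefore

$$
y(t)\le\max\big(y(0),C_j'\alpha^{2j}\big)\quad(t\ge0),\qquad y(t)\le C_j'\alpha^{2j}\quad(t\ge1). \tag{8}
$$

### Proof of Theorem 2

For Hermitian $B\in\mathfrak S$, put $u_B(\xi)=\operatorname{Tr}(Z_\xi B)$. Fourier inversion gives

$$
u_B(\xi)=\frac1\pi\int_{\mathbb R}\operatorname{Im}\hat B(x\xi)\;e^{-x^2w/2}\,\frac{dx}x. \tag{9}
$$

Since $\max(|\xi|^2,w)\ge\frac12$, the map $B\mapsto u_B$ is continuous into smooth functions on the closed disc.

We must show that $u_{\mathcal LB}=\mathcal Gu_B$. Coherent projectors span a dense subspace of $\mathfrak S$, because Gaussian convolution is injective on tempered distributions. So take $B=|z\rangle\langle z|$. From $aB=zB$ and $a^\dagger B=(\bar z+\partial_z)B$, the generator acts on $B$ as

$$
\big[(\alpha^2-z^2)(\bar z\partial_z+\tfrac12\partial_z^2)+\tfrac{\kappa_+-\kappa_-}2z\partial_z+\text{c.c.}\big]+\kappa_+\partial_z\partial_{\bar z}+\tfrac{\kappa_\phi}2\partial_{\arg z}^2-\Delta\partial_{\arg z}.
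$$

Moreover $u_B=\psi(y)$, where $y=\bar\xi z+\xi\bar z$ and $\psi(y)=\operatorname{erf}(y/\sqrt2)$. Using $\psi''=-y\psi'$ and $E\psi=y\psi'$, we obtain

$$
\begin{aligned}
-|z|^2y\psi'-\operatorname{Re}(\bar\xi^2z^2)\psi''&=(\partial_\xi\partial_{\bar\xi}-\tfrac12\xi^2\partial_\xi^2-\tfrac12\bar\xi^2\partial_{\bar\xi}^2)\psi,\\
2\operatorname{Re}(\xi z)\psi'+\operatorname{Re}(\xi^2)\psi''&=\Phi\cdot\nabla\psi,\\
\tfrac{\kappa_+-\kappa_-}2y\psi'+\kappa_+|\xi|^2\psi''&=(\kappa_+w-\tfrac\kappa2)E\psi.
\end{aligned}
$$

These are the contributions of two-photon loss, of the drive, and of loss and gain. The remaining terms follow from $\partial_{\arg z}\psi=-\partial_\theta\psi$. ∎

### Two other forms of $\mathcal G$

Write $\xi=e^{i\theta}/\sqrt{1+\sigma}$ with $\sigma\ge0$, and set $b=\kappa-1$. Then $w=\sigma/(1+\sigma)$, $E=-2(1+\sigma)\partial_\sigma$, and

$$
\begin{aligned}
\mathcal G={}&\Big(\frac1{2\nu}+\frac\sigma4\Big)\partial_\theta^2+(\Delta-\alpha^2\sin2\theta)\partial_\theta+\sigma(1+\sigma)^2\partial_\sigma^2\\
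&+\big[b+(\kappa_--\kappa_+-2\alpha^2\cos2\theta)\sigma+\sigma^2\big]\partial_\sigma.
\end{aligned}\tag{10}
$$

On functions of $p$ alone,

$$
\mathcal Gg=\tfrac14(m+2\kappa_\phi q^2)g''+(\alpha^2mp+\mu)g', \tag{11}
$$

where $m=w+2q^2$ and $\mu=\big(\kappa_+w-\frac{\kappa+\kappa_\phi}2\big)p-\Delta q$. Note that $\nu(m+2\kappa_\phi q^2)=m-(1-\nu)w\le m$.

## 3. Confinement in one well

Exponential weights in a displaced frame are also used in [3]. Here a concave truncation of the weight removes any need to control the dynamics far from the well.

**Proposition 4.** *Let $\mathcal M=-i[H,\cdot\,]+\sum_i\mathcal D[F_i]$, with polynomials of bounded degree that depend on a small $\varepsilon$ and possibly on time. Assume the following, uniformly.*

- *The $F_i$ have no constant term, and their coefficients of degree $j$ are $O(\varepsilon^{j-1})$.*
- *The coefficients of $H$ are $O(1)$ in degree one and $O(\varepsilon^{j-2})$ in degree $j\ge2$.*
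- *The generator $\mathcal M_2$ formed from the quadratic part of $H$ and the linear parts of the $F_i$ satisfies $\mathcal M_2^*N\le C-cN$.*

*Then any solution with $\operatorname{Tr}\rho_0e^{cN}\le C$ satisfies, for some $c',C'>0$ independent of $\varepsilon$,*

$$
\operatorname{Tr}\rho_t\,e^{c'\min(N,\varepsilon^{-2})}\le C'\qquad(0\le t\le e^{c'/\varepsilon^2}).
$$

*Proof.* All operator inequalities are between forms on finite combinations of Fock states. Let $Y=e^{\beta N}$, so that $Y^{1/2}aY^{-1/2}=e^{-\beta/2}a$. The operator $Y^{-1/2}\mathcal M^*(Y)Y^{-1/2}$ is obtained by multiplying each word in $H$ and in $F_i^\dagger F_i$ by an entire function of $\beta$ that vanishes at $0$. The words coming from $\mathcal M_2$ contribute $\beta\mathcal M_2^*N$ at first order in $\beta$. A word of length $j$ is form-bounded by $C(N+1)^{j/2}$. So, for some $d$, this operator is at most

$$
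\beta\Big[C-cN+C\sqrt{N+1}+C\beta(N+1)+C\sum_{3\le j\le d}\varepsilon^{j-2}(N+1)^{j/2}\Big].
$$

Fix a small $\delta$ and put $n_0=\delta\varepsilon^{-2}$. For each sufficiently small fixed $\beta$ we get

$$
\mathcal M^*Y\le C-Y+CN^d\,Y\,\mathbf 1_{N>3n_0}.
$$

Let $h=e^{-\beta n_0}$ and $G=(1+hY)^{-1}$. Apply the identity

$$
\mathcal M^*(AB)=\mathcal M^*(A)B+A\mathcal M^*(B)+\sum_i[F_i^\dagger,A][B,F_i]
$$

to $A=G^{-1}$ and $B=G$. This gives an infinitesimal form of Choi's inequality [13]:

$$
\mathcal M^*G=-hG\,\mathcal M^*(Y)\,G+h^2\sum_iG[Y,F_i]^\dagger G[Y,F_i]G\ \ge\ -hG\,\mathcal M^*(Y)\,G.
$$

Now $YG=(1-G)/h$, and $YG^2\le e^{-\beta N/3}$ on $\{N>3n_0\}$. The entries of $G$ decay exponentially, so we may differentiate its expectation. We obtain

$$
\tfrac d{dt}\langle YG\rangle\le C-\langle YG^2\rangle. \tag{12}
$$

With $2\beta$ in place of $\beta$, (12) gives $\langle Y^2(1+h^2Y^2)^{-1}\rangle\le C(1+t)$. Hence

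$$
\langle YG-YG^2\rangle=h\langle Y^2G^2\rangle\le C\qquad(t\le1/h).
$$

On this interval (12) becomes $\frac d{dt}\langle YG\rangle\le C-\langle YG\rangle$. Since $YG\ge\frac12e^{\beta\min(N,n_0)}$, the claim holds with $c'=\beta\delta$. ∎

**Proof of Theorem 3.** Replace $a$ by $a+\alpha$, divide the generator by $\alpha^{2k-2}$, and put $\varepsilon=1/\alpha$. The stabilizing jump operator becomes $\sum_{j\ge1}\binom kj\varepsilon^{j-1}a^j$. Write all polynomials in normal order and remove the constant terms of the jump operators by (6). For symmetric $F_i$ this produces no Hamiltonian.

The degree assumptions give the coefficient bounds of Proposition 4. Up to $O(\varepsilon)$, the generator $\mathcal M_2$ is $k^2\mathcal D[a]$ plus dissipators of symmetric linear operators. The latter add only a constant to $\mathcal M_2^*N$. So Proposition 4 applies, and Markov's inequality finishes the proof. ∎

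### The Gaussian approximation

From now on we consider (1) with $\kappa>0$. Set

$$
\alpha_*=\big(\alpha^2-\tfrac12(\kappa_--\kappa_+)-i\Delta\big)^{1/2}=\alpha+O(1/\alpha).
$$

Let $W_+$ be the displacement by $\alpha_*$, and let $W_-=(-1)^NW_+$. Since $aW_\pm=\pm W_\pm(a+\alpha_*)$, for $i,j\in\{+,-\}$ we have

$$
\mathcal L(W_iBW_j^\dagger)=\alpha^2\,W_i\big[(\mathcal L_0-2\kappa\mathbf 1_{i\ne j}+\alpha^{-1}\mathcal R_{ij})B\big]W_j^\dagger. \tag{13}
$$

Here $\mathcal L_0=4\mathcal D[a]+\kappa_\phi\mathcal D[a+a^\dagger]$. Each $\mathcal R_{ij}$ is a polynomial in left and right multiplications by $a,a^\dagger$, with bounded coefficients.

Let $\omega$ be the Gaussian state with $\hat\omega(\zeta)=\exp[-\frac12(|\zeta|^2+\kappa_\phi(\operatorname{Im}\zeta)^2)]$. The characteristic function of $e^{\tau\mathcal L_0}B$ is

$$
\hat B(e^{-2\tau}\zeta)\,\hat\omega(\zeta)^{1-e^{-4\tau}}.
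$$

Thus, uniformly on bounded subsets of $\mathfrak S$,

$$
e^{\tau\mathcal L_0}B=(\operatorname{Tr}B)\,\omega+O(e^{-2\tau})\quad\text{in }\mathfrak S. \tag{14}
$$

Put $\omega_\pm=W_\pm\omega W_\pm^\dagger$. Let $n=1$ in Case I ($\kappa_\phi>0$) and $n=2$ in Case II ($\kappa_\phi=0$).

**Lemma 5.** *The characteristic function of $W_+^\dagger(\mathcal L\omega_+)W_+$ is $\alpha^{2-n}\hat\omega$ times a polynomial of bounded degree with bounded coefficients. Uniformly for $0\le t\le e^\alpha$,*

$$
W_+^\dagger(e^{t\mathcal L}\omega_+)W_+=\omega+O(\alpha^{-n})\quad\text{in }\mathfrak S.
$$

*Proof.* In Case I the first claim follows from (13) and $\mathcal L_0\omega=0$. In Case II, $\omega=|0\rangle\langle0|$, and the only terms that could be of order $\alpha$ are

$$
-\big[(\alpha_*^2-\alpha^2)\bar\alpha_*+\big(\tfrac{\kappa_--\kappa_+}2+i\Delta\big)\alpha_*\big]\,|1\rangle\langle0|+\text{h.c.}
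$$

The choice of $\alpha_*$ makes them $O(1/\alpha)$.

Let $\tilde\rho_\tau$ be the displaced state at time $t=\tau/\alpha^2$. As in the proof of Theorem 3, Proposition 4 applies with $\varepsilon=1/\alpha$. It bounds all moments on $\{N\le\alpha^2\}$ and gives the complement probability $O(e^{-c\alpha^2})$. By (8) and Cauchy–Schwarz, $\tilde\rho_\tau$ is then bounded in $\mathfrak S$.

Duhamel's formula reads

$$
\tilde\rho_\tau-\omega=\alpha^{-1}\int_0^\tau e^{(\tau-\tau')\mathcal L_0}\,\mathcal R_{++}\tilde\rho_{\tau'}\,d\tau'.
$$

Since $\mathcal R_{++}\tilde\rho$ is traceless, (14) bounds the right side by $O(1/\alpha)$. In Case II we also have $\mathcal R_{++}\omega=O(1/\alpha)$, so a second substitution gives $O(\alpha^{-2})$. ∎

## 4. There are exactly two slow modes

**Proposition 6.** *For large $\alpha$, (2) holds with rank-one projections and some $\lambda\ge0$. The ranges of $\Pi_0$ and $\Pi_1$ are respectively even and odd under conjugation by $(-1)^N$. Moreover $\|e^{3\mathcal L}-\Pi_0-\Pi_1\|\to0$.*

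*Proof.* Let $\mathcal F=\operatorname{span}(\omega_+,\omega_-)$. We first show that

$$
\sup_{\rho}\ \operatorname{dist}(e^{3\mathcal L}\rho,\mathcal F)\to0, \tag{15}
$$

where $\rho$ runs over all states. By density we may take $\rho\in\mathfrak S$. Let $\bar\rho=\int_1^2e^{t\mathcal L}\rho\,dt$, and let $\mathsf h=\pi^{-1}\langle z|\bar\rho|z\rangle\,d^2z$ be its Husimi measure.

*Concentration near $0$ and $\pm\alpha$.* Put $L=a^2-\alpha^2$. The Lyapunov identity of [1] is $\mathcal D[L]^*(L^\dagger L)=-L^\dagger(4N+2)L$. The noise terms add at most $C(\alpha^4+N^2)$. Integrating over $[1,2]$ and using (8) gives

$$
\operatorname{Tr}\bar\rho\,L^\dagger NL\le C\alpha^4.
$$

The anti-normal symbol of $L^\dagger NL$ is $|z|^2|z^2-\alpha^2|^2+O(\alpha^4+|z|^4)$. Also $|z||z^2-\alpha^2|\ge\frac14\alpha^2\operatorname{dist}(z,\{0,\pm\alpha\})$. Hence

$$
\int\operatorname{dist}(z,\{0,\pm\alpha\})^2\,d\mathsf h\le C.
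$$

*No mass near $0$.* We have $\|\mathcal L\bar\rho\|_1\le2$. Dividing by $\alpha^2$, we find $\operatorname{Tr}\bar\rho\,[a^{\dagger2}-a^2,B]\to0$ for each $B\in\mathfrak S$. So any weak-$*$ limit of $\bar\rho$, as $\alpha\to\infty$ with arbitrary initial states, is a trace-class operator commuting with the squeezing group. This is the dilation group of $L^2(\mathbb R)$, which has no nonzero finite-dimensional invariant subspace. The limit is therefore zero. Thus $\mathsf h$ gives mass $o(1)$ to each fixed disc, uniformly in $\rho$.

*Relaxation in the wells.* The anti-normal quantization of the indicator of a centred disc is diagonal, with entries in $[0,1]$ tending to zero. So for each $\epsilon>0$ there is a fixed Fock cutoff $P=\mathbf 1_{N\le M}$ such that

$$
P'=W_+PW_+^\dagger+W_-PW_-^\dagger
$$

satisfies $\operatorname{Tr}\bar\rho P'\ge1-\epsilon$ for large $\alpha$. The same inequality holds for $\rho'=e^{t\mathcal L}\rho$ at some $t\in[1,2]$.

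The two summands of $P'$ are asymptotically orthogonal projections. Hence $\rho'$ is within $2\sqrt\epsilon+o(1)$ of

$$
P'\rho'P'=\sum_{i,j}W_iB_{ij}W_j^\dagger,\qquad B_{ij}=PB_{ij}P,\quad\|B_{ij}\|_1\le1.
$$

Evolve this operator for a time $\tau/\alpha^2$, with $\tau$ large and fixed. By (13), (14) and Duhamel's formula, the result is within $\epsilon+o(1)$ of $\mathcal F$. By Lemma 5 and parity, $\omega_\pm$ move by $o(1)$ during the remaining time. This proves (15).

*The spectral projection.* Let $\mathcal P=e^{3\mathcal L}$. By (15) and Lemma 5, $\|\mathcal P^2-\mathcal P\|\to0$. On $|z-1|=\frac12$, the resolvent of $\mathcal P$ is therefore $\mathcal P/(z-1)+(1-\mathcal P)/z+o(1)$. The associated Riesz projection $\mathcal Q$ satisfies $\|\mathcal Q-\mathcal P\|\to0$.

Every unit vector in the range of $\mathcal Q$ is within $o(1)$ of $\mathcal Q\mathcal F$. By Riesz's lemma that range equals $\mathcal Q\mathcal F$, which has dimension two.

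The projection $\mathcal Q$ commutes with the semigroup, with parity and with taking adjoints. So $\mathcal Q(\omega_+\pm\omega_-)$ are Hermitian eigenvectors of the semigroup, one even and one odd. The even one has nonzero trace and is thus stationary. The odd one has eigenvalue $e^{-\lambda t}$ with $\lambda\ge0$. Finally, $\|\mathcal P(1-\mathcal Q)\|\to0$ gives (2). ∎

## 5. A gradient bound with the sharp exponent

From now on, let

$$
u(t,\xi)=\operatorname{Tr}(Z_\xi\,e^{t\mathcal L}\omega_+),\qquad u_*=u(0,\cdot)=\operatorname{erf}\frac{\sqrt2\operatorname{Re}(\bar\xi\alpha_*)}{\sqrt{1+\kappa_\phi q^2}},\qquad v=u-u_*,\qquad R=\alpha p.
$$

**Proposition 7.** *There is $K$ such that, for $p\ge0$ and $0\le t\le e^\alpha$,*

$$
|\nabla v(t,\xi)|+\alpha\,|v(t,\xi)-v(t,1)|\le C\alpha^{1-n}(1+R)^Ke^{-2\nu R^2}. \tag{16}
$$

*Proof.* **Step 1: the data.** We have $\partial_tv=\mathcal Gv+\mathcal Gu_*$ and $v(0)=0$. Displacement multiplies $\hat B(\zeta)$ by $e^{2i\operatorname{Re}(\bar\zeta\alpha_*)}$. Differentiating (9) and using Lemma 5, we get

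$$
|\nabla v|\le C\alpha^{1-n},\qquad|\nabla\mathcal Gu_*|\le C\alpha^{3-n}(1+R)^{K_0}e^{-2\nu R^2}. \tag{17}
$$

For the second bound, note that $\mathcal Gu_*=u_{\mathcal L\omega_+}$. Its gradient is the Fourier transform of a polynomial times $e^{-x^2(1+\kappa_\phi q^2)/2}$, evaluated at $2R+O(1/\alpha)$.

**Step 2: a scalar inequality for the gradient.** Let $U=\partial_\xi v$, so that $|U|=\frac12|\nabla v|$. Commuting $\partial_\xi$ through the first three terms of (5) produces

$$
-\xi\partial_\xi U=-\tfrac12EU+\tfrac i2\partial_\theta U.
$$

Also $\partial_\xi\partial_\theta=(\partial_\theta+i)\partial_\xi$. The terms containing derivatives of $U$ in the equation for $\partial_tU$ are therefore

$$
(\mathcal G-\tfrac12E)U+i(\tfrac12+\kappa_\phi)\partial_\theta U.
$$

The zeroth-order terms have bounded coefficients, except for the one coming from $\alpha^2D\Phi$. The symmetric part of $D\Phi$ is $\operatorname{diag}(1-3p^2+q^2,\ -1-p^2+3q^2)$, and its first entry is the larger one on the disc.

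Where $U\ne0$, write $U=|U|e^{i\vartheta}$, as in Kato's inequality [14]. By (10), the terms involving $\nabla\vartheta$ in the equation for $|U|$ are at most

$$
\big[-\tfrac12(\partial_\theta\vartheta)^2-(\tfrac12+\kappa_\phi)\partial_\theta\vartheta\big]|U|\le C|U|.
$$

Hence

$$
\partial_t|U|\le\mathcal K|U|+|\nabla\mathcal Gu_*|,\qquad\mathcal K=\mathcal G-\tfrac12E+\alpha^2(1-3p^2+q^2)+C_0. \tag{18}
$$

At $\sigma=0$, the coefficient of $\partial_\sigma^2$ in $\mathcal K$ vanishes, and that of $\partial_\sigma$ is $b+1=\kappa>0$. So $\mathcal G-\frac12E$ is nonpositive at a local maximum of a smooth function, including a maximum on the unit circle.

**Step 3: a barrier.** Take $K_1\ge\max(K_0,1)$, to be fixed below. Put $R_1^2=8K_1/\nu$ and $\epsilon=R_1^2/\alpha^2$. On $\{R\ge R_1\}$ define

$$
g=\Big(\frac R{1+\epsilon-p}\Big)^{K_1}e^{-2\nu R^2},\qquad\ell=\frac1p+\frac1{1+\epsilon-p},\qquad\Lambda=-\frac{g'}g=4\nu\alpha^2p-K_1\ell.
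$$

Treating $p\le\frac12$ and $p\ge\frac12$ separately gives $\ell\le8\alpha^2p/R_1^2$. Thus $K_1\ell\le\nu\alpha^2p$ and $3\nu\alpha^2p\le\Lambda\le4\nu\alpha^2p$. Also $g''/g\le\Lambda^2+K_1\ell^2$. By (11),

$$
\frac{\mathcal Kg}g\le\frac m{4\nu}K_1\ell(\ell-\Lambda)+C_1\alpha^2\le\alpha^2\big(C_1-\tfrac12K_1\,mp\ell\big),
$$

where $C_1$ does not depend on $K_1$.

For $p\le1-\epsilon$ we have $mp\ell\ge(1-p)/(1+\epsilon-p)\ge\frac12$. Fix $K_1\ge4(C_1+1)$, so that $\mathcal Kg\le-\alpha^2g$ there. Let $\eta=\alpha^{3K_1+1}e^{-2\nu\alpha^2}$. Then:

- for $p\ge1-\epsilon$, we have $g=o(\eta)$;
- for $p\ge0.9$, we have $1-3p^2+q^2\le-1.2$, so $\mathcal K\eta\le-\alpha^2\eta$;
- for $p\le0.9$, we have $\eta=o(g)$.

Consequently $\mathcal K(g+\eta)\le-\frac12\alpha^2(g+\eta)$ throughout $\{R\ge R_1\}$.

**Step 4: comparison.** Let $\bar U=C\alpha^{1-n}(g+\eta)$ with $C$ large. By (17), $|U|<\bar U$ at $t=0$ and on $R=R_1$. Also $|\nabla\mathcal Gu_*|<\frac12\alpha^2\bar U$. At a first point of contact between $|U|$ and $\bar U$, (18) would give

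$$
0\le\partial_t|U|\le\mathcal K\bar U+|\nabla\mathcal Gu_*|<0.
$$

So $|U|<\bar U$. Since $g+\eta\le C(1+R)^{3K_1+1}e^{-2\nu R^2}$, this proves the gradient bound for $R\ge R_1$. For $R\le R_1$ it follows from (17).

Finally, integrate the gradient along the segment from $\xi$ to $1$. If $p\le\frac12$, arc length on this segment is at most $4\,dR/\alpha$. If $p\ge\frac12$, use $\alpha\le2R$ and increase $K$ by one. ∎

## 6. An approximate solution of the adjoint equation

On the half-disc $|\theta|<\pi/2$, define

$$
I[F]=-\int_{-\pi/2}^{\pi/2}\int_0^\infty\partial_\sigma F\;\sigma^b\,d\sigma\,d\theta.
$$

The integral converges at $\sigma=0$ because $b>-1$. It continues $b\iint F\sigma^{b-1}$ analytically from $b>0$.

Suppose $F$ is smooth, vanishes near $\theta=\pm\pi/2$, and decreases rapidly in $\sigma$. Then $I[\partial_\theta F]=I[(\sigma\partial_\sigma+b)F]=0$. So $\sigma\partial_\sigma^2+b\partial_\sigma$ is symmetric for the pairing $I[\phi f]$, and the transpose of $\sigma\partial_\sigma$ is $-\sigma\partial_\sigma-b$. It follows from (10) that $I[\phi\,\mathcal Gf]=I[f\,\mathcal G^{\mathsf T}\phi]$, where

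$$
\begin{aligned}
\mathcal G^{\mathsf T}={}&\Big(\frac1{2\nu}+\frac\sigma4\Big)\partial_\theta^2+\sigma(1+\sigma)^2\partial_\sigma^2-\Delta\partial_\theta+\big[(1+\sigma)(b+(2b+3)\sigma)+2\kappa_+\sigma\big]\partial_\sigma\\
&+b(\kappa+2\kappa_+)+\kappa^2\sigma+\alpha^2\big[\sin2\theta\,\partial_\theta+2\cos2\theta\,(\sigma\partial_\sigma+\kappa)\big].
\end{aligned}\tag{19}
$$

In each case we now define a leading term $\phi_0$, a scale $\varrho$, and symbol classes $S^l$.

**Case I.** Set

$$
T=\nu\sin2\theta\cot\nu\theta,\qquad M=(\cos\nu\theta)^{-b}e^{2\nu\Delta\theta},\qquad s=\alpha^2T\sigma,
$$

$$
\phi_0=T^bM\,e^{-2\nu\alpha^2\sin^2\theta-s},\qquad \varrho=\alpha\cos\theta.
$$

Since $\nu<1$, both $M$ and $T/\cos\theta$ are smooth and positive on $[-\pi/2,\pi/2]$. Convexity of the tangent gives $T\ge2\cos^2\theta$. Let $S^l$ consist of the polynomials in $s$ whose coefficients satisfy $|(\cos\theta\,\partial_\theta)^jf|\le C_j\cos^{-l}\theta$ for all $j$.

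**Case II.** Set

$$
a_0=(1+\sigma)^{-b-1/2}\cos^b\theta\;e^{2\Delta\theta-2\kappa_+w\theta\cot\theta},\qquad\phi_0=a_0\,e^{2\alpha^2(p^2-1)},\qquad\varrho=\alpha p.
$$

With $y=\tan\theta$, let $S^l$ consist of the smooth functions satisfying

$$
|\partial_\sigma^i\partial_y^jf|\le C_{ij}(1+\sigma)^{-i}(1+|y|)^{-j}p^{-l}\quad\text{for all }i,j.
$$

**Lemma 8.** *In both cases*

$$
\mathcal G^{\mathsf T}(\phi_0A)=\phi_0\,(\alpha^2\mathcal T_0+\mathcal T_1+\alpha^{-2}\mathcal T_2)A,
$$

*where the operators $\mathcal T_j:S^l\to S^{l+2j}$ do not depend on $\alpha$, and $\mathcal T_01=0$. For $l\ge2$ and $f\in S^l$, there is $A\in S^l$ such that $\mathcal T_0A-f$ is constant.*

*Proof in Case I.* Put $\mathsf F=s\partial_s-s+b$ and $\mathsf D=\partial_\theta+(T'/T)\mathsf F+M'/M$. In the coordinates $(s,\theta)$, conjugation by $\phi_0$ makes the substitutions

$$
\partial_\theta\to\mathsf D-2\nu\alpha^2\sin2\theta,\qquad\partial_\sigma\to\alpha^2T(\partial_s-1),\qquad\sigma\to s/(\alpha^2T)
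$$

in (19). The terms of order $\alpha^4$ cancel. Both $\mathsf D$ and $1/T$ raise $l$ by one, which gives the mapping properties of $\mathcal T_1$ and $\mathcal T_2$. The coefficient of $\alpha^2$ is

$$
-\sin2\theta\,\mathsf D+2\cos2\theta\,\mathsf F+T\mathsf F(\partial_s-1)+\nu^2\sin^22\theta\,\frac sT+2\nu\Delta\sin2\theta.
$$

Now $M'/M=b\nu\tan\nu\theta+2\nu\Delta$, and $T$ solves the Riccati equation

$$
-\sin2\theta\,\frac{T'}T+2\cos2\theta-T=\frac{\nu^2\sin^22\theta}T=\nu\sin2\theta\tan\nu\theta.
$$

Hence

$$
\mathcal T_0=-\sin2\theta\,\big(\partial_\theta+2\nu\cot(2\nu\theta)\,s\partial_s\big)+T(s\partial_s^2+b\partial_s).
$$

The last term lowers the degree in $s$. So we can solve $\mathcal T_0\sum c_js^j=\sum f_js^j$ downwards in $j$:

$$
c_j(\theta)=-\frac1{\sin^j2\nu\theta}\int_0^\theta\frac{\sin^j2\nu\vartheta}{\sin2\vartheta}\,\tilde f_j(\vartheta)\,d\vartheta,\qquad\tilde f_j=f_j-(j+1)(j+b)Tc_{j+1}.
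$$

For $j\ge1$ this is smooth at $\theta=0$. For $j=0$ it is smooth once the constant $\tilde f_0(0)$ has been subtracted from $\tilde f_0$. At $\theta=\pm\pi/2$, the function $\sin2\nu\theta$ does not vanish, and integration recovers the one power of $\cos\theta$ lost in the division by $\sin2\vartheta$. So $A\in S^l$.

*Proof in Case II.* Conjugate (19) by $\exp(2\alpha^2\cos^2\theta/(1+\sigma))$. The terms of order $\alpha^4$ cancel, and the coefficient of $\alpha^2$ is

$$
-\mathsf V+\frac{-2b\sin^2\theta-(2b+1)\sigma+2\Delta\sin2\theta-4\kappa_+w\cos^2\theta}{1+\sigma},\qquad\mathsf V=2\sigma\partial_\sigma+\frac{\sin2\theta}{1+\sigma}\partial_\theta.
$$

Since $\mathsf V(w\cot\theta)=0$, the fraction equals $\mathsf V\log a_0$. Therefore

$$
\mathcal T_0=-\mathsf V,\qquad \mathcal T_1=a_0^{-1}\,\mathcal G^{\mathsf T}|_{\alpha=0}\;a_0,\qquad \mathcal T_2=0.
$$

The mapping properties follow from (19) and $p^{-2}=(1+\sigma)(1+y^2)$.

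Integrating along the flow of $\mathsf V$ solves $\mathsf VA=f-f(0,0)$:

$$
A(\sigma,y)=\frac12\int_0^1\big[f(x\sigma,k_xy)-f(0,0)\big]\frac{dx}x,\qquad k_x=\frac{x(1+\sigma)}{1+x\sigma}.
$$

We have $k_x\le\min(1,x(1+\sigma))$ and $(1+\sigma)\partial_\sigma k_x=k_x(1-k_x)$. At the point $(x\sigma,k_xy)$, the value of $p^{-2}$ is at most $1+xp^{-2}$.

Apply $(1+\sigma)^i(1+|y|)^j\partial_\sigma^i\partial_y^j$ to the bracket. For $x\ge p^2$, the chain rule bounds the result by $C(xp^{-2})^{m}$ with $m=l/2$. For $x\le p^2$, each term is bounded by a multiple of $x(1+\sigma)$ or of $k_x(1+|y|)$, and so by $Cxp^{-2}$. Both bounds are at most $Cxp^{-l}$. Hence $A\in S^l$. ∎

### Correction to all orders

Starting from $A_0=1$ and $A_{-1}=0$, Lemma 8 gives $A_j\in S^{2j}$ with

$$
\mathcal T_0A_j+\mathcal T_1A_{j-1}+\mathcal T_2A_{j-2}=d_j,
$$

where the $d_j$ are constants. We show by induction that they vanish. Let $\chi_0$ be a fixed cutoff equal to one near $(\sigma,\theta)=(0,0)$. Since $\mathcal G1=0$, Laplace's method gives

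$$
0=I\Big[\mathcal G^{\mathsf T}\Big(\chi_0\phi_0\sum_{i\le j}\alpha^{-2i}A_i\Big)\Big]=\alpha^{2-2j}\,(d_j+o(1))\,I[\chi_0\phi_0].
$$

As $I[\chi_0\phi_0]\asymp\alpha^{-1-2b}$, we conclude that $d_j=0$.

Fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take $J\ge K+4$, with $K\ge2$ as in (16), and set

$$
\phi=\chi(\varrho)\,\phi_0\sum_{j\le J}\alpha^{-2j}A_j.
$$

On $\varrho\ge2$, the residual $\phi_0^{-1}\mathcal G^{\mathsf T}\phi$ lies in $\alpha^{-2J}S^{2J+2}+\alpha^{-2J-2}S^{2J+4}$. On $1\le\varrho\le2$ it is $O(\alpha^2)$, because $\chi(\varrho)$ is bounded in $S^0$. Thus $\mathcal G^{\mathsf T}\phi=\alpha^2\phi_0\,r$, where $r$ is supported in $\varrho\ge1$ and

$$
\begin{aligned}
|r|+|\partial_sr|&\le C\varrho^{-2J}(1+s)^C&&\text{(Case I)},\\
|r|+(1+\sigma)|\partial_\sigma r|&\le C\varrho^{-2J}&&\text{(Case II)}.
\end{aligned}\tag{20}
$$

Laplace's method also gives

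$$
I[\phi]\sim\Gamma(\kappa)\sqrt{\frac\pi{2\nu}}\;\alpha^{-1-2b}\times\begin{cases}1&\text{(Case I)},\\2^{-b}&\text{(Case II)}.\end{cases} \tag{21}
$$

## 7. The rate

Let $\lambda_*$ be the right side of (3) or (4). We claim that, uniformly for $0\le t\le e^\alpha$,

$$
\tfrac d{dt}I[\phi u]=-\lambda_*\,I[\phi]\,(1+o(1)). \tag{22}
$$

Put $u_0=\operatorname{erf}(\sqrt{2\nu}\,R)$, $f_1=v-v(t,1)$ and $f_2=u_*-u_0$. Since $\mathcal G$ annihilates constants,

$$
\tfrac d{dt}I[\phi u]=I[\phi\,\mathcal Gu_0]+I[(f_1+f_2)\,\mathcal G^{\mathsf T}\phi]. \tag{23}
$$

By (11),

$$
\mathcal Gu_0=\sqrt{8\nu/\pi}\;\alpha\,e^{-2\nu R^2}\big(\mu+(1-\nu)\alpha^2wp\big). \tag{24}
$$

### Case I

Here $I[F]=-\iint\partial_sF\,s^b(\alpha^2T)^{-b}\,ds\,d\theta$. Put

$$
\tau=\frac{2\nu\cos^2\theta}T=\frac{\tan\nu\theta}{\tan\theta}\le\nu<1.
$$

Then

$$
\phi_0\,e^{-2\nu R^2}=T^bM\,e^{-2\nu\alpha^2}e^{-s+\tau s/(1+\sigma)}. \tag{25}
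$$

*The error term.* On $\varrho\ge1$ we have $\alpha^2T\ge c\alpha$ and $1-q^2=p^2+w\le C(\varrho+s)/\alpha$. Using (16) for $f_1$ and the explicit formulas for $f_2$, we obtain

$$
|f_i|+|\partial_sf_i|\le C\alpha^{-1}\varrho^K(1+s)\,e^{-2\nu R^2}.
$$

By (20) and (25), the last term of (23) is bounded by

$$
C\alpha^{1-2b}e^{-2\nu\alpha^2}\int_{\varrho\ge1}\varrho^{-2}\,d\theta=O(\alpha^{-2b}e^{-2\nu\alpha^2})=o(\lambda_*I[\phi]).
$$

*The main term.* At fixed $(s,\theta)$, the last factor of (24) tends to $\mu_0+\mu_1s$, where

$$
\mu_0=-\Big(\frac1{2\nu}+\frac b2\Big)\cos\theta-\Delta\sin\theta,\qquad\mu_1=\frac{(1-\nu)\cos\theta}T.
$$

By (25), the normalized integrand is dominated by $C(1+s)^Ce^{-(1-\nu)s}s^b$. Taking the limit and integrating in $s$ gives

$$
I[\phi\,\mathcal Gu_0]\sim\Gamma(\kappa)\sqrt{\frac{8\nu}\pi}\,\alpha^{1-2b}e^{-2\nu\alpha^2}\int_{-\pi/2}^{\pi/2}\frac M{(1-\tau)^b}\Big(\mu_0+\frac{b\mu_1}{1-\tau}\Big)d\theta.
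$$

We have $(1-\tau)\cos\nu\theta=\sin((1-\nu)\theta)/\sin\theta$, and

$$
\frac{\mu_1}{1-\tau}=\frac{1-\nu}{2\nu}\big(\sin\theta\cot((1-\nu)\theta)-\cos\theta\big).
$$

The integrand is therefore the exact derivative

$$
-\frac1{2\nu}\frac d{d\theta}\Big[\sin\theta\;e^{2\nu\Delta\theta}\Big(\frac{\sin\theta}{\sin((1-\nu)\theta)}\Big)^b\Big].
$$

Its integral is $-\nu^{-1}\cosh(\pi\nu\Delta)\,(\cos\frac{\pi\nu}2)^{-b}$. Together with (21), this proves (22) in Case I.

### Case II

*The error term.* By (16) and the explicit formulas,

$$
|f_i|+\sigma_i(1+\sigma)|\partial_\sigma f_i|\le C\delta_i(1+R)^Ke^{-2R^2},
$$

with $(\delta_1,\sigma_1)=(\alpha^{-2},\alpha^{-1})$ and $(\delta_2,\sigma_2)=(\alpha^{-1},1)$.

Fix $0<\gamma<\min(\kappa,1)$ and let $F=f_i\,\mathcal G^{\mathsf T}\phi$. On $R\ge1$ we have $R^{K+2-2J}\le R^{-\gamma}$, so (20) gives

$$
|F|+\sigma_i(1+\sigma)|\partial_\sigma F|\le C\delta_i\,\alpha^{2-\gamma}e^{-2\alpha^2}(1+\sigma)^{-b-(1-\gamma)/2}\cos^{b-\gamma}\theta.
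$$

Since $b-\gamma>-1$, this is integrable in $\theta$. For the integral in $\sigma$, write

$$
-\int_0^\infty\partial_\sigma F\,\sigma^bd\sigma=-\int_0^{\sigma_i}\partial_\sigma F\,\sigma^bd\sigma+F(\sigma_i)\sigma_i^b+b\int_{\sigma_i}^\infty F\sigma^{b-1}d\sigma,
$$

and use $\sigma^b\le\sigma^{\gamma-1}$ for $\sigma\le1$. For $i=1,2$ we obtain

$$
|I[F]|\le C\delta_i\sigma_i^{\gamma-1}\alpha^{2-\gamma}e^{-2\alpha^2}\le C\alpha^{1-\gamma}e^{-2\alpha^2}=o(\lambda_*I[\phi]).
$$

*The main term.* By (24) and dominated convergence, with dominating function $C\sigma^b(1+\sigma)^{-b-2}\cos^b\theta$,

$$
I[\phi\,\mathcal Gu_0]=-\sqrt{2/\pi}\;\alpha\,e^{-2\alpha^2}(\mathcal B+o(1)),\qquad\mathcal B=I[-2a_0\mu].
$$

Let $\Theta(w,\theta)=\cos^{b-1}\theta\;e^{2\Delta\theta-2\kappa_+w\theta\cot\theta}$. Direct differentiation shows that

$$
-2a_0\mu=(1-w)^\kappa\big[\partial_\theta(\sin\theta\cos\theta\;\Theta)+(w\partial_w+b)\Theta\big].
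$$

Suppose first that $b>0$. Then $I[(1-w)^\kappa h]=b\int\!\int_0^1h\,w^{b-1}\,dw\,d\theta$, so $\mathcal B=b\int\Theta(1,\theta)\,d\theta$. Use $\kappa b\cos^{b-1}\theta=(\partial_\theta^2+\kappa^2)\cos^\kappa\theta$ and integrate by parts twice:

$$
\mathcal B=\frac1\kappa\int_{-\pi/2}^{\pi/2}\cos^\kappa\theta\;(\kappa^2+\partial_\theta^2)\,e^{2\Delta\theta-2\kappa_+\theta\cot\theta}\,d\theta.
$$

For fixed $\kappa_+$ and $\Delta$, both sides are analytic in $\kappa$ on $\operatorname{Re}\kappa>0$. The identity therefore holds for all $\kappa>0$. Together with (21), this proves (22) in Case II.

### Proof of Theorem 1

The bounds on $f_1$ give $I[\phi f_1]/I[\phi]=O(\alpha^C\lambda_*)$. Integrating (22) in time, we find

$$
u(t,1)=u(0,1)-\lambda_*\big[t(1+o(1))+O(\alpha^C)\big]\qquad(0\le t\le e^\alpha). \tag{26}
$$

On the other hand, $Z$ is odd under parity. So Proposition 6 and Lemma 5 give

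$$
u(t,1)=c_\alpha e^{-\lambda t}+O(e^{-t}),\qquad c_\alpha=\operatorname{Tr}(Z\,\Pi_1\omega_+)\to1. \tag{27}
$$

Let $t_1=e^\alpha/2$. Then $\lambda_*t_1\to0$ and $e^{-t_1}=o(\lambda_*)$. Comparing (26) and (27) at $t_1$ shows that $\lambda t_1\to0$. Comparing their increments between $t_1$ and $2t_1$ then gives

$$
\lambda t_1(1+o(1))=\lambda_*t_1(1+o(1)).
$$

This proves (3) and (4). In particular $\lambda>0$, so both eigenvalues in Proposition 6 are simple.

It remains to treat the initial state $\rho=|\alpha\rangle\langle\alpha|$. For $t\le3$, Proposition 4 shows that the displaced photon number is tight, so $\operatorname{Tr}(Ze^{t\mathcal L}\rho)\to1$ uniformly. For $t\ge3$, Proposition 6 gives

$$
\operatorname{Tr}(Ze^{t\mathcal L}\rho)=e^{-\lambda t}\operatorname{Tr}(Ze^{3\mathcal L}\rho)+o(1)=e^{-\lambda t}+o(1),
$$

uniformly in $t$. ∎
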